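# A short pathwise proof of the heavy-traffic limits for many-server queues with vacations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar, Karmakar and Lipshutz found the joint heavy-traffic limit of the numbers of customers and vacationing servers in a many-server queue, in three scaling regimes. We give a simpler proof of their theorem under the same hypotheses. A one-sided inequality shows, in all regimes at once, that the scaled system solves the limit equations up to a vanishing error. Existence, uniqueness and convergence then follow together, from Gronwall's inequality in two regimes and from an induction on jumps in the third.

## 1. Known results and what is new

Consider a critically loaded queue with about $n^\alpha$ servers and arrival rate of order $n$. Without vacations, the diffusion limit for $\alpha=1$ is due to Halfin and Whitt [5]. Atar [1] introduced the family of regimes indexed by $\alpha$ and analysed the nondegenerate slowdown regime $\alpha=\frac12$. That regime had been considered earlier for the M/M/N queue by Gurvich, Mandelbaum, Shaikhet and Whitt.

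Atar, Karmakar and Lipshutz [2] let idle servers take vacations and obtained Theorem 1 below. I know of no proof other than theirs. Comparisons here refer to the arXiv version of [2]; I have not checked the proofs in the journal version.

The theorem is theirs, and only the proof is new. In [2], cumulative idleness is bounded in terms of the vacation population, and the vacation population in terms of cumulative idleness. This loop is closed separately in each regime. Our main observation is that **the loop disappears if one keeps track of a sign**. Vacations push the customer count upward, so cumulative idleness is bounded by the driving noise alone. This is inequality (8), and it permits the following simplifications.

| Task | In [2] | Here |
|---|---|---|
| A priori bounds | Three arguments with stopping times and Gronwall's inequality | One inequality for all regimes |
| Nonnegativity of the limit when $\alpha<1$ | An excursion estimate on two time scales | Averaging the a priori bound |
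| Convergence | Tightness and identification of subsequential limits in each regime | Direct comparison with the limit path |
| Uniqueness | SDE theory, the Lions–Sznitman theorem with localization, and a separate jump argument | The same arguments that give convergence |

We also supply a missing step. For $\alpha=\frac12$, the arXiv version of [2] asserts that the vacation process is $C$-tight, although its limit has jumps, and then passes to the limit inside Poisson paths. That passage needs an argument, because a time change can rest exactly at a discontinuity of the Poisson path. Section 5 proves convergence in the $J_1$ topology directly.

The tools are classical. Lemma 2 is a variant of Skorokhod's reflection lemma [7], and the view of idleness as an approximate reflection term is already in [1, 2]. The use of Gronwall's inequality to obtain queueing limits is surveyed in [6]. The jump-by-jump construction of time-change equations is as in [4, Chapter 6]. No result of [2] is used.

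## 2. The model and the theorem

All paths are càdlàg on $[0,\infty)$. Write $a^-=\max(-a,0)$ and $\|f\|_t=\sup_{s\le t}|f(s)|$, and let $\int f$ denote the path $t\mapsto\int_0^t f(s)\,ds$.

Fix $\alpha\in[\frac12,1]$. The $n$th system has $N^n=\lceil n^\alpha\rceil$ servers, each with service rate $\mu^n_{\rm ind}$. Put $\mu^n=N^n\mu^n_{\rm ind}$. Arrivals are counted by $A^n(t)=A(\lambda^nt)$, where $A$ is a renewal process whose interarrival times are positive, with mean $1$ and finite variance $c_A^2$. An idle server begins a vacation at rate $\beta^n$, and each vacation ends at rate $\gamma^n$. For constants $\mu,\beta,\gamma>0$ and $\hat\lambda,\hat\mu\in\mathbb R$, assume
$$
\frac{\lambda^n-n\mu}{\sqrt n}\to\hat\lambda,\qquad \frac{\mu^n-n\mu}{\sqrt n}\to\hat\mu,\qquad \beta^n\to\beta,\qquad\gamma^n\to\gamma .
$$

The numbers $X^n$ of customers, $V^n$ of vacationing servers and $I^n$ of idle servers satisfy
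$$
\begin{aligned}
X^n&=X^n(0)+A^n-S\Big(\mu^n_{\rm ind}\int(N^n-I^n-V^n)\Big),\\
V^n&=V^n(0)+S_B\Big(\beta^n\int I^n\Big)-S_E\Big(\gamma^n\int V^n\Big),\\
I^n&=(X^n+V^n-N^n)^- .
\end{aligned}\tag{1}
$$
Here $S,S_B,S_E$ are unit Poisson processes. These processes, $A$, and the initial state $(X^n(0),V^n(0))\in\mathbb Z_+\times\{0,\dots,N^n\}$ are mutually independent.

Equations (1) are those of [2], with the queue length and the routing process eliminated. The last one is work conservation. They determine the system, event by event, as a measurable function of its inputs. The numbers of vacationing, idle and busy servers are always nonnegative.

Put $a_n=n^{\alpha-1/2}$, $b=\hat\lambda-\hat\mu$, $\sigma^2=\mu(c_A^2+1)$, and
$$
x_n=\frac{X^n-N^n}{\sqrt n},\qquad v_n=\frac{V^n}{a_n},\qquad i_n=\frac{I^n}{a_n}.
$$
A *boundary term* for a path $X\ge0$ is a nondecreasing path $L$ with $L(0)=0$ and $\int_{[0,\infty)}X\,dL=0$.

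**Theorem 1** ([2, Theorem 2.1]). *Suppose $(x_n(0),v_n(0))\Rightarrow(X_0,V_0)$, and if $\alpha<1$ suppose $X_0\ge0$ a.s. Let $W$ be a standard Brownian motion, with $(X_0,V_0),W,S_B,S_E$ mutually independent, and put*
$$Z(t)=X_0+bt+\sigma W(t).$$
*Then $(x_n,v_n)\Rightarrow(X,V)$ in $D([0,\infty),\mathbb R^2)$ with the $J_1$ topology, where the limit is as follows.*

*(i) If $\alpha=1$, then $(X,V)$ takes values in $\mathbb R\times\mathbb R_+$ and*
$$X=Z+\mu\int\max(-X,V),\qquad V=V_0+\int\big[\beta(X+V)^--\gamma V\big].$$

*(ii) If $\frac12<\alpha<1$, then $(X,V)$ takes values in $\mathbb R_+\times\mathbb R_+$ and*
$$X=Z+\mu\int V+L,\qquad V=V_0+\beta\mu^{-1}L-\gamma\int V .$$

*(iii) If $\alpha=\frac12$, then $(X,V)$ takes values in $\mathbb R_+\times\mathbb Z_+$ and*
$$X=Z+\mu\int V+L,\qquad V=V_0+S_B(\beta\mu^{-1}L)-S_E\Big(\gamma\int V\Big).$$

*In (ii) and (iii), $L$ is a boundary term for $X$. In each case the equations determine the law of $(X,V)$ uniquely.*

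We will prove almost sure convergence under a coupling. We will also show that every solution of the limit equations is a.s. equal to one fixed measurable function of $(Z,V_0,S_B,S_E)$. This gives uniqueness in law.

## 3. The scaled system almost solves the limit equations

### 3.1 Reflection

Let $\Gamma y(t)=\sup_{s\le t}y(s)^-$. The map $\Gamma$ reverses order, and $\|\Gamma y-\Gamma y'\|_t\le\|y-y'\|_t$.

**Lemma 2.** *Let $x=y+\ell$, where $\ell$ is nondecreasing, $\ell(0)=0$, and $d\ell$ gives no mass to $\{x>0\}$. Then for all $t$,*
$$\Gamma y(t)-\|x^-\|_t\ \le\ \ell(t)\ \le\ \Gamma y(t).$$

*Proof.* For $s\le t$ we have $y(s)^-\le x(s)^-+\ell(t)$, which gives the first inequality. For the second, put $c=\Gamma y(t)$. The times $s\le t$ with $\ell(s)\le c$ form an interval starting at $0$, whose $d\ell$-mass is at most $c$. At every other $s\le t$ we have $x(s)>y(s)+c\ge0$, so those times carry no mass. ∎

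If $y$ is continuous and $y(0)\ge0$, we recover Skorokhod's lemma: $L=\Gamma y$ is the unique path such that $y+L\ge0$ and $L$ is a boundary term for $y+L$. Uniqueness is Lemma 2 with $x\ge0$. For existence, note that $\Gamma y$ is constant near any time at which $y+\Gamma y>0$.

Hence the conditions on $X$ and $L$ in (ii) and (iii) say exactly that
$$
L=\Lambda[V],\qquad X=Z+\mu\int V+\Lambda[V],\qquad\text{where }\ \Lambda[v]:=\Gamma\Big(Z+\mu\int v\Big). \tag{2}
$$
The map $\Lambda$ satisfies
$$
\|\Lambda[v]-\Lambda[v']\|_t\le\mu\int_0^t|v-v'|\,ds. \tag{3}
$$

### 3.2 Coupling and scaling

Let $\hat A^n(t)=(A^n(t)-\lambda^nt)/\sqrt n$ and $\hat S^n(t)=(S(nt)-nt)/\sqrt n$. The functional central limit theorem for renewal processes [3, Theorem 14.6] and independence give
$$
\big(x_n(0),v_n(0),\hat A^n,\hat S^n\big)\Rightarrow\big(X_0,V_0,\sqrt\mu\,c_AW_1,W_2\big),
$$
where $W_1,W_2$ are independent standard Brownian motions, independent of $(X_0,V_0)$.

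By Skorokhod's representation theorem [3, Theorem 6.7], we may replace these vectors by copies that converge almost surely. The paths converge locally uniformly, since their limits are continuous. Adjoin one independent pair $(S_B,S_E)$, **the same for all $n$**, and build each system by (1). The law of each system is unchanged. Define the standard Brownian motion $W$ by $\sigma W(t)=\sqrt\mu\,c_AW_1(t)-W_2(\mu t)$.

From now on we argue at a fixed sample point outside a null set. Write $f_n=O(1)$ if $\sup_n\|f_n\|_T<\infty$ for every $T$, and $f_n=o(1)$ if $\|f_n\|_T\to0$ for every $T$.

For $r\in\{B,E\}$ let $P^n_r(u)=S_r(a_nu)/a_n$. If $\alpha>\frac12$, then $P_r^n(u)\to u$ locally uniformly, by the strong law of large numbers. If $\alpha=\frac12$, then $P^n_r=S_r$. In both cases $P_r^n=O(1)$.

With $m_n=n^{\alpha-1}\mu^n_{\rm ind}\to\mu$, equations (1) become
$$
x_n=z_n+m_n\int(i_n+v_n),\qquad i_n=(n^{1-\alpha}x_n+v_n)^-, \tag{4}
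$$
$$
v_n=v_n(0)+P^n_B\Big(\beta^n\int i_n\Big)-P^n_E\Big(\gamma^n\int v_n\Big), \tag{5}
$$
where
$$
\begin{aligned}
z_n(t)&=x_n(0)+\frac{\lambda^n-\mu^n}{\sqrt n}\,t+\hat A^n(t)-\hat S^n(\phi_n(t)),\\
\phi_n(t)&=\frac{\mu^n_{\rm ind}}n\int_0^t(N^n-I^n-V^n)\,ds=\frac{\mu^n}{n}\,t-\frac{m_n}{\sqrt n}\int_0^t(i_n+v_n)\,ds .
\end{aligned}
$$

### 3.3 The main estimate

**Proposition 3.** *For every $\alpha\in[\frac12,1]$ we have $\int i_n=O(1)$, $v_n=O(1)$, and*
$$
x_n=Z+\mu\int(i_n+v_n)+o(1). \tag{6}
$$
*If $\alpha<1$, then also*
$$
\mu\int i_n=\Lambda[v_n]+o(1). \tag{7}
$$

*Proof.* Since $0\le\phi_n(t)\le\mu^nt/n$, we have $z_n=O(1)$.

Put $y_n=z_n+m_n\int v_n$. Because $v_n\ge0$, we have $y_n\ge z_n$, and $i_n=0$ whenever $x_n>0$. Lemma 2 therefore gives
$$
\Gamma y_n(t)-\|x_n^-\|_t\ \le\ m_n\int_0^t i_n\,ds\ \le\ \Gamma y_n(t)\ \le\ \Gamma z_n(t). \tag{8}
$$
Thus $\int i_n=O(1)$. Dropping the last term of (5) now gives $v_n=O(1)$. It follows that $\phi_n(t)\to\mu t$ locally uniformly. Hence $z_n=Z+o(1)$, and (6) follows from (4).

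Now let $\alpha<1$. Since $\Gamma y_n=\Lambda[v_n]+o(1)$, inequality (8) reduces (7) to showing that $x_n^-=o(1)$. Fix $T$. By (4), $n^{1-\alpha}x_n^-\le i_n+v_n$, so
$$\int_0^Tx_n^-\,ds\to0.$$
Let $\omega_n(\delta)=\sup\{|z_n(t)-z_n(s)|:s,t\le T,\ |t-s|\le\delta\}$. Since $x_n-z_n$ is nondecreasing,
$$
x_n(t)^-\le x_n(s)^-+\omega_n(\delta)\qquad\text{whenever } s\le t\le T,\ t-s\le\delta .
$$
Take $s=0$ if $t\le\delta$, and otherwise average over $s\in[t-\delta,t]$. This gives
$$
\|x_n^-\|_T\le x_n(0)^-+\frac1\delta\int_0^Tx_n^-\,ds+\omega_n(\delta).
$$
Let $n\to\infty$ and then $\delta\to0$. The right side tends to $0$, because $X_0\ge0$ and $z_n$ converges uniformly on $[0,T]$ to a continuous path. ∎

## 4. Proof of (i) and (ii)

We use the usual Picard–Gronwall argument. Suppose a map $F$ from paths to continuous paths satisfies
$$
\|F[f]-F[g]\|_t\le c\int_0^t\|f-g\|_s\,ds\qquad\text{for all }t. \tag{9}
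$$
Successive differences of the iterates $F^k[0]$ are at most $\|F[0]\|_T(cT)^k/k!$ on $[0,T]$, so the iterates converge to a fixed point $f$. For any path $g$,
$$\|g-f\|_t\le\|g-F[g]\|_t+c\int_0^t\|g-f\|_s\,ds,$$
so Gronwall's inequality gives $\|g-f\|_T\le e^{cT}\|g-F[g]\|_T$. Thus the fixed point is unique, and
$$
f_n=F[f_n]+o(1)\quad\text{implies}\quad f_n=f+o(1). \tag{10}
$$

For $\alpha>\frac12$, equation (5) and the bounds of Proposition 3 give
$$
v_n=V_0+\int(\beta i_n-\gamma v_n)+o(1). \tag{11}
$$

**Case (i).** Let $F[x,v]$ be the pair of right sides in (i), evaluated at $(x,v)$. Its integrands are Lipschitz, so (9) holds. By (4), $i_n=(x_n+v_n)^-$ and hence $i_n+v_n=\max(-x_n,v_n)$. So (6) and (11) say that $(x_n,v_n)=F[x_n,v_n]+o(1)$. By (10), $(x_n,v_n)$ converges locally uniformly to the unique solution $(X,V)$.

**Case (ii).** By (2), the system reduces to $V=F[V]$, where
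$$F[v]=V_0+\beta\mu^{-1}\Lambda[v]-\gamma\int v .$$
This map satisfies (9), by (3). Equations (7) and (11) say that $v_n=F[v_n]+o(1)$, so $v_n=V+o(1)$. Then (2), (3), (6) and (7) give $x_n=X+o(1)$.

In both cases $V\ge0$, since $v_n\ge0$. The solution is obtained from a limit of Picard iterates, so it is a measurable function of $(Z,V_0)$. This proves (i) and (ii). ∎

## 5. Proof of (iii)

Now $v_n$ is integer valued, so $V_0\in\mathbb Z_+$ and $v_n(0)=V_0$ for large $n$. Define two *clocks*,
$$
C_B[v]=\beta\mu^{-1}\Lambda[v],\qquad C_E[v]=\gamma\int v .
$$
For $v\ge0$ they are continuous, nondecreasing and start at $0$. By (3),
$$
\|C_r[v]-C_r[v']\|_t\le\max(\beta,\gamma)\int_0^t|v-v'|\,ds. \tag{12}
$$
In particular, $C_r[v](t)$ depends only on $v$ restricted to $[0,t)$.

By (2), the system in (iii) reduces to
$$
V=V_0+S_B(C_B[V])-S_E(C_E[V]). \tag{13}
$$
By (5) and Proposition 3, for large $n$,
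$$
v_n=V_0+S_B\big(C_B[v_n]+\varepsilon^n_B\big)-S_E\big(C_E[v_n]+\varepsilon^n_E\big),\qquad \varepsilon_r^n=o(1). \tag{14}
$$
The perturbed clocks in (14) are just $\beta^n\int i_n$ and $\gamma^n\int v_n$, so they too are continuous, nondecreasing and start at $0$.

Say that clock $r$ *rings* each time it reaches a new jump point of $S_r$. In both equations the path is constant between rings. It moves up by one at a ring of type $B$ and down by one at a ring of type $E$.

**Construction.** Start with $\tau_0=0$ and $u^0\equiv V_0$. Suppose we have built the path $u^k$ with $k$ rings, held constant after the last ring time $\tau_k$. Let $h_r$ be the first jump point of $S_r$ not yet used, and set
$$
g_r=C_r[u^k],\qquad\theta_r=\inf\{t:g_r(t)\ge h_r\},\qquad\tau_{k+1}=\min(\theta_B,\theta_E).
$$
If $\tau_{k+1}=\infty$, stop. Otherwise let $u^{k+1}=u^k\pm1_{[\tau_{k+1},\infty)}$, with the sign given by the clock that attains the minimum. These paths stay nonnegative, because clock $E$ stands still while the path is at $0$.

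**Clocks neither tie nor stall.** Almost surely, at every step and for each $r$, with $r'$ denoting the other clock,
$$
\theta_r<\infty\quad\text{implies}\quad\theta_r\ne\theta_{r'}\ \text{ and }\ g_r(t)>h_r\text{ for all }t>\theta_r. \tag{15}
$$
To see this, suppose (15) first fails at step $k$, for clock $r$. As $g_r$ is continuous and nondecreasing, $h_r=g_r(t)$ for some finite $t$ that is either rational or equal to $\theta_{r'}$.

Fix one of the finitely many possible sequences of types for the first $k$ rings. Run the recursion with these types prescribed, using at each step the passage time of the prescribed clock in place of the minimum. This agrees with the actual recursion on the event that these types occur.

In the prescribed recursion, $h_r$ is a jump point of $S_r$ with a fixed index. The countably many numbers $g_r(t)$ above are functions of $Z$, $V_0$, $S_{r'}$ and the earlier jump points of $S_r$. The gap preceding $h_r$ is exponential and independent of all these. So each equality $h_r=g_r(t)$ has probability zero, and a countable union proves (15).

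**Existence and uniqueness.** Since there are no ties, $g_r(\tau_k)<h_r$ for both $r$, and so $\tau_{k+1}>\tau_k$. By construction and (12), $u^k$ solves (13) on $[0,\tau_{k+1})$.

The rings do not accumulate. Indeed, $\Lambda[v]\le\Gamma Z$ for all $v\ge0$, so on $[0,T]$ clock $B$ is bounded uniformly in $k$. Hence so is $u^k$, and then so is clock $E$. This bounds the number of rings in $[0,T]$. The paths $u^k$ therefore define a solution $V$ of (13) on $[0,\infty)$, which is a measurable function of $(Z,V_0,S_B,S_E)$.

Any $\mathbb Z_+$-valued solution that agrees with $u^k$ on $[0,\tau_k]$ stays constant until its next ring. By (12), its clocks equal $g_B,g_E$ up to and including that time. So that ring occurs at $\tau_{k+1}$ and has the same type as in the construction. By induction, the solution is $V$.

**Convergence.** We show by induction that, if $\tau_k<\infty$, then for large $n$ the first $k$ rings of (14) occur one at a time, have the same types as those of $V$, and occur at times $\tau^n_j\to\tau_j$. There is nothing to prove for $k=0$, where we put $\tau_0^n=0$.

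Assume the statement for $k$, and let $u_n^k(t)=v_n(\min(t,\tau^n_k))$. For large $n$,
$$\int_0^\infty|u^k_n-u^k|\,ds\le\sum_{j\le k}|\tau_j^n-\tau_j|\to0.$$
So by (12),
$$
g^n_r:=C_r[u^k_n]+\varepsilon^n_r=g_r+o(1).
$$
The clocks of (14) equal $g^n_r$ up to and including their next ring, and their next unused points are the same $h_r$. Hence that ring occurs at $\tau^n_{k+1}=\min_r\theta^n_r$, where $\theta^n_r=\inf\{t:g^n_r(t)\ge h_r\}$. Exactly the clocks attaining this minimum ring then.

If $t<\theta_r$, then $\|g_r\|_t<h_r$, so $\theta^n_r\ge t$ for large $n$. If $t>\theta_r$, then $g_r(t)>h_r$ by (15), so $\theta^n_r\le t$ for large $n$. Thus $\theta^n_r\to\theta_r$ and $\tau^n_{k+1}\to\tau_{k+1}$ in $[0,\infty]$. If $\tau_{k+1}<\infty$, then $\theta_B\ne\theta_E$, so for large $n$ only one clock rings, and it is the same one as for $V$. This completes the induction.

Finally, let $T>0$ be a continuity point of $V$. For large $n$, the paths $v_n$ and $V$ take the same successive values on $[0,T]$, and the jump times converge. In particular $\int_0^T|v_n-V|\,ds\to0$. By (3), (6) and (7), $x_n$ converges uniformly on $[0,T]$ to the continuous path $X$ defined by (2).

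Let $\rho_n$ be the increasing piecewise linear bijection of $[0,T]$ that interpolates $\rho_n(\tau_j)=\tau_j^n$ for $\tau_j<T$. Then $\rho_n$ tends uniformly to the identity, $v_n\circ\rho_n=V$, and $x_n\circ\rho_n\to X$ uniformly. Hence $(x_n,v_n)\to(X,V)$ in the $J_1$ topology. This completes the proof of Theorem 1. ∎

## 6. Multi-stage vacations

The same proof gives the extension in [2, §4]. Let $U^n=(U^n_1,\dots,U^n_d)$ count the servers in each of $d$ vacation stages. Put $V^n=\sum_{j=1}^dU^n_j$ and write $U^n_0=I^n$. Each pair $j\ne l$ in $\{0,\dots,d\}$ has a nonnegative rate $q^n_{jl}\to q_{jl}$ and its own independent unit Poisson process $S_{jl}$. With $e_1,\dots,e_d$ the unit vectors and $e_0=0$, the second equation of (1) becomes
$$
U^n=U^n(0)+\sum_{j\ne l}(e_l-e_j)\,S_{jl}\Big(q^n_{jl}\int U^n_j\Big).
$$

**Theorem 4.** *Suppose $(x_n(0),U^n(0)/a_n)\Rightarrow(X_0,U(0))$, with $X_0\ge0$ a.s. if $\alpha<1$. Then $(x_n,U^n/a_n)\Rightarrow(X,U)$. Here $X$ satisfies its equation in Theorem 1 with $V=\sum_{j=1}^dU_j$, and $U\ge0$ satisfies*
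$$
U=U(0)+\sum_{j\ne l}(e_l-e_j)\,P_{jl}(q_{jl}H_j),
$$
*where:*

- *$H_j=\int U_j$ for $j\ge1$;*
- *$H_0=\int(X+V)^-$ if $\alpha=1$, and $H_0=L/\mu$ if $\alpha<1$;*
- *$P_{jl}$ is the identity if $\alpha>\frac12$, and $P_{jl}=S_{jl}$ if $\alpha=\frac12$.*

*The initial state, $W$ and the $S_{jl}$ are mutually independent, and the equations determine the law of $(X,U)$.*

*Proof.* Couple as in Section 3.2. Proposition 3 used the vacation equation only to deduce $v_n=O(1)$ from $\int i_n=O(1)$. That step now follows from
$$
v_n\le v_n(0)+\sum_{l=1}^d a_n^{-1}S_{0l}\Big(a_nq^n_{0l}\int i_n\Big).
$$

For $\alpha>\frac12$, all scaled clocks are therefore $O(1)$, and the strong law replaces each scaled Poisson process by the identity with error $o(1)$. The resulting fixed-point maps satisfy (9), so Section 4 applies.

For $\alpha=\frac12$, use Section 5 with one clock for each pair $(j,l)$, whose ring adds $e_l-e_j$ to the path. Each clock satisfies (12) with a suitable constant, and the proof of (15) applies with $r'$ ranging over all the other clocks. For $j\ge1$, clock $(j,l)$ stands still while $U_j=0$, which preserves nonnegativity. The clocks $(0,l)$ are bounded by multiples of $\Gamma Z$. This bounds $V$ and hence all other clocks, so rings do not accumulate. The uniqueness and convergence inductions are unchanged. ∎

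## References

1. R. Atar, A diffusion regime with nondegenerate slowdown, *Operations Research* 60 (2012), 490–500.
2. R. Atar, P. Karmakar and D. Lipshutz, Customer-server population dynamics in heavy traffic, arXiv:2003.04507 (2020); *Stochastic Systems* 12 (2022), doi:10.1287/stsy.2021.0079.
3. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
4. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
5. S. Halfin and W. Whitt, Heavy-traffic limits for queues with many exponential servers, *Operations Research* 29 (1981), 567–588.
6. G. Pang, R. Talreja and W. Whitt, Martingale proofs of many-server heavy-traffic limits for Markovian queues, *Probability Surveys* 4 (2007), 193–267.
7. A. V. Skorokhod, Stochastic equations for diffusion processes in a bounded region, *Theory of Probability and Its Applications* 6 (1961), 264–274.
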